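# The intersection theorem for special preenvelopes, directly from the axioms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu, Herzog, Hu and Zhu proved that, in any exact category, the pushout of a special $\mathcal J_1$-preenvelope and a special $\mathcal J_2$-preenvelope is a special $(\mathcal J_1\cap\mathcal J_2)$-preenvelope. We deduce this from one identity between morphisms out of the pushout. The proof uses two of the axioms and no lemma. It needs no arrow category, direct sums, computation of a cokernel or calculation with extension classes. The same identity gives their theorem on infinite intersections and their Bongartz–Eklof–Trlifaj Lemma. We also answer their question about sums in the negative.

## 1. The theorem and earlier proofs

Let $\mathcal A$ be an exact category [Bü]. Its distinguished kernel–cokernel pairs are called *conflations*, and the kernels occurring in them are called *inflations*. We use two axioms.

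* **(E1)** A composite of inflations is an inflation.
* **(E2)** The pushout of an inflation along any morphism exists and is an inflation.

Thus two inflations $m_i\colon B\to C_i$ have a pushout square, with maps $u_i\colon C_i\to P$, and its diagonal $m=u_1m_1=u_2m_2$ is an inflation. We call $m$ *the pushout of $m_1$ and $m_2$*. If $f_i\colon C_i\to X$ satisfy $f_1m_1=f_2m_2$, we write $[f_1,f_2]\colon P\to X$ for the unique morphism with $[f_1,f_2]u_i=f_i$.

An *ideal* is an additive subbifunctor of $\operatorname{Hom}$. For an extension class $\theta$, write $j\theta$ for its pushout along $j$ and $\theta a$ for its pullback along $a$. Write $a\perp j$ if $j\theta a=0$ for every $\theta$ for which this is defined. A class $\mathcal M$ of morphisms has orthogonal ideals
$$
{}^\perp\mathcal M=\{a: a\perp j\text{ for all }j\in\mathcal M\},\qquad
\mathcal M^\perp=\{j: a\perp j\text{ for all }a\in\mathcal M\}.
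$$

Call $a$ a *witness* for an inflation $m$ if there is a commutative diagram
$$
\begin{array}{ccccc}
B&\xrightarrow{\ m\ }&C&\xrightarrow{\ p\ }&A\\
\big\Vert&&\big\downarrow{\scriptstyle c}&&\big\downarrow{\scriptstyle a}\\
B&\xrightarrow{\ n\ }&D&\xrightarrow{\ q\ }&Z
\end{array}
\tag{1}
$$
whose rows are conflations. For an ideal $\mathcal J$, a *special $\mathcal J$-preenvelope* of $B$ is an inflation $m\colon B\to C$ that lies in $\mathcal J$ and has a witness in ${}^\perp\mathcal J$. The ideal is *special preenveloping* if every object has one. These are the definitions of [FGHT] and [FHHZ]. Special precovers are defined dually.

**Theorem 1** ([FHHZ, Theorem 4]). *Let $\mathcal J_1,\mathcal J_2$ be ideals of an exact category, and let $m_i\colon B\to C_i$ be a special $\mathcal J_i$-preenvelope for $i=1,2$. Then the pushout of $m_1$ and $m_2$ is a special $(\mathcal J_1\cap\mathcal J_2)$-preenvelope of $B$, with a witness in ${}^\perp\mathcal J_1+{}^\perp\mathcal J_2$.*

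*In particular, finite intersections of special preenveloping ideals are special preenveloping, and likewise for special precovering ideals.*

### Earlier proofs

We know of two earlier arguments. Both are short once their prerequisites are granted.

The original proof regards (1) as a conflation in the arrow category of $\mathcal A$, which is first given an exact structure. It then applies [FHHZ, Lemma 3] in that category. This lemma, whose verification is left to the reader, identifies the pushout of two inflations with the cobase change of their direct sum along the codiagonal, and so computes its cokernel. It rests on two further facts: direct sums of conflations are conflations, and cobase change preserves their cokernels [Bü, Propositions 2.9 and 2.12].

Wang and Zhu [WZ, Theorem 1.1] prove the analogous existence statement for special precovers in extension-closed subcategories of triangulated categories. They form the direct sum of two extension classes, change base along the diagonal, and apply a diagonal matrix. They then realize the resulting class by a triangle and use exactness of the Hom sequence. Their argument can be transcribed to exact categories, but a further step is then needed to show that the pushout itself is special.

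A precursor for projective classes is due to Christensen [C, Proposition 3.1].

### What is new

The theorem and the use of the pushout are due to [FHHZ]. Our contribution is a proof that the pushout is special which needs none of the prerequisites above.

| Ingredient | [FHHZ] | [WZ] | Section 2 |
|---|---|---|---|
| Exact structure on the arrow category | yes | no | no |
| Direct sum of extensions, followed by (co)base change | yes | yes | no |
| Computation of the cokernel of the pushout | yes | (existence only) | no |
| Extension classes and an exact Hom sequence | no | yes | no |

There are two observations behind it. First, the two given diagrams can be given the same bottom row. This row plays the part of the fixed injective copresentation in the proof of Salce's Lemma [FGHT], although no injectives are assumed. Second, the cokernel of the pushout need not be known. Ideals absorb arbitrary morphisms, so it is enough to have two maps out of it.

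Section 3 applies the same argument to infinite families. Section 4 gives a counterexample for sums, which to our knowledge is new.

## 2. Proof of Theorem 1

The pushout $m\colon B\to P$ is an inflation that factors through both $m_i$, so $m\in\mathcal J_1\cap\mathcal J_2$. Let $p$ be its cokernel. For each $m_i$ choose a diagram (1), with maps $p_i,n_i,q_i,c_i$ and $a_i\in{}^\perp\mathcal J_i$.

We may assume that the two diagrams have the same bottom row $(n,q)$. Indeed, let $n=v_1n_1=v_2n_2$ be the pushout of $n_1$ and $n_2$, with cokernel $q$. Since $qv_in_i=0$, we have $qv_i=w_iq_i$ for some $w_i$, and we replace $(c_i,a_i)$ by $(v_ic_i,w_ia_i)$.

The morphisms $[p_1,0]$ and $[0,p_2]$ kill $m$, so they can be written as $r_1p$ and $r_2p$. Put $c=[c_1,c_2]$. Then $cm=n$ and
$$
qc=[a_1p_1,\,a_2p_2]=a_1[p_1,0]+a_2[0,p_2]=(a_1r_1+a_2r_2)\,p. \tag{2}
$$
Hence $a_1r_1+a_2r_2$ is a witness for $m$, and it lies in ${}^\perp\mathcal J_1+{}^\perp\mathcal J_2\subseteq{}^\perp(\mathcal J_1\cap\mathcal J_2)$.

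The last sentence of the theorem follows by induction and by passing to $\mathcal A^{\mathrm{op}}$. ∎

This is the entire proof, and it does not depend on the remaining sections. Of orthogonality it uses only that ${}^\perp\mathcal J$ is an ideal and that $\mathcal J\mapsto{}^\perp\mathcal J$ reverses inclusions.

## 3. Infinite intersections and the Bongartz–Eklof–Trlifaj Lemma

We say that $\mathcal A$ has *exact coproducts* if set-indexed coproducts exist and coproducts of conflations are conflations. Families are indexed by nonempty sets.

From now on we use three basic facts about extension classes.

* A conflation has class zero exactly when it splits.
* The pushout of a conflation along its own inflation splits.
* If the bottom row of (1) has class $\eta$, then the top row has class $\eta a$. Every class $\eta a$ arises from such a diagram.

**Proposition 2.** *Let $\mathcal J$ be an ideal, and let $m_i\colon B\to C_i$ $(i\in I)$ be inflations, each with a witness in ${}^\perp\mathcal J$. Suppose that $I$ is finite or that $\mathcal A$ has exact coproducts. Then the pushout $m\colon B\to P$ of the family exists, is an inflation, and has a witness in ${}^\perp\mathcal J$.*

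*Proof.* For finite $I$, the pushout exists and is an inflation by induction. Otherwise, push out the inflation $\coprod m_i$ along the codiagonal $\coprod_I B\to B$. By (E2) this gives an inflation $m\colon B\to P$. A morphism $P\to X$ amounts to a family $f_i\colon C_i\to X$ with $f_im_i$ independent of $i$, so $m$ is the pushout of the family. Denote that morphism by $[f_i]$, and let $p$ be the cokernel of $m$.

Choose diagrams (1) for the $m_i$, with witnesses $a_i\in{}^\perp\mathcal J$. The previous paragraph also applies to their bottom inflations. So, as in Section 2, we may assume that they share a bottom row $B\xrightarrow{n}D\xrightarrow{q}Z$.

Let $\iota_i\colon A_i\to\coprod A_i$ be the coproduct maps, and define $b\colon\coprod A_i\to Z$ by $b\iota_i=a_i$. The morphism $[\iota_ip_i]$ kills $m$, so it equals $rp$ for some $r$. With $c=[c_i]$ we have $cm=n$, and (2) becomes
$$
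qc=[a_ip_i]=b\,[\iota_ip_i]=(br)\,p.
$$

It remains to check that $b\in{}^\perp\mathcal J$. Let $j\colon X\to Y$ lie in $\mathcal J$, and let $\theta\in\operatorname{Ext}(Z,X)$. Represent $j\theta b$ by a conflation $Y\to E\to\coprod A_i$. Since $(j\theta b)\iota_i=j\theta a_i=0$, each $\iota_i$ lifts to $E$. These lifts assemble to a section, so $j\theta b=0$. ∎

**Corollary 3** ([FHHZ, Theorem 11]). *If $\mathcal A$ has exact coproducts, then the intersection $\mathcal J$ of a family of special preenveloping ideals $\mathcal J_i$ is special preenveloping.*

*Proof.* Choose a special $\mathcal J_i$-preenvelope $m_i$ of $B$ for each $i$. Each has a witness in ${}^\perp\mathcal J_i\subseteq{}^\perp\mathcal J$, so their pushout has a witness in ${}^\perp\mathcal J$. It factors through every $m_i$, so it lies in $\mathcal J$. ∎

**Corollary 4** (Bongartz–Eklof–Trlifaj Lemma). *Fix a morphism $a\colon A\to Z$ and an object $B$. Take a family of diagrams (1) with right-hand map $a$, whose top rows have inflations $m_i\colon B\to C_i$ and classes $\delta_i$. Suppose that every $\eta a$, for $\eta\in\operatorname{Ext}(Z,B)$, is a finite sum $\sum\delta_ih_i$ with $h_i\in\operatorname{End}(A)$.*

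*If the family is finite or $\mathcal A$ has exact coproducts, then the pushout $m$ of the $m_i$ is a special $a^\perp$-preenvelope of $B$.*

*Proof.* Since $a\in{}^\perp(a^\perp)$, Proposition 2 gives $m$ a witness in ${}^\perp(a^\perp)$. Since $m_i\delta_i=0$ and $m$ factors through $m_i$, we have $m\delta_i=0$ for all $i$. Hence $m\eta a=0$ for all $\eta$, which says that $m\in a^\perp$. ∎

Theorem 13 of [FHHZ] is the case in which coproducts are exact and the family consists of all such diagrams up to equivalence, assumed to form a set. As there, the construction is modelled on Bongartz's universal extension [Bo]. The mono-epi conflations and null-homotopies used in [FHHZ] are not needed.

## 4. Sums need not be special

After their Corollary 6, the authors of [FHHZ] ask whether a sum of special preenveloping ideals is special preenveloping, and likewise for special precovering ideals.

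**Proposition 5.** *Both statements fail for finite-dimensional representations of suitable quivers of type $A_5$, over any field $k$.*

*Proof.* Consider the quiver
$$
1\longrightarrow2\longrightarrow3\longleftarrow4\longleftarrow5 .
$$
Let $S_v$ and $P_v$ be the simple and the indecomposable projective representation at the vertex $v$. Put
$$
\mathcal J'=(1_{S_1})^\perp,\qquad \mathcal J''=(1_{S_5})^\perp,\qquad \mathcal J=\mathcal J'+\mathcal J''.
$$
All Ext spaces are finite-dimensional, so $\mathcal J'$ and $\mathcal J''$ are special preenveloping by the finite case of Corollary 4.

The resolutions $0\to P_2\to P_1\to S_1\to0$ and $0\to P_4\to P_5\to S_5\to0$ give
$$
\operatorname{Ext}(S_1,M)=\operatorname{coker}(M_1\to M_2),\qquad
\operatorname{Ext}(S_5,M)=\operatorname{coker}(M_5\to M_4).
$$
Let $Y=(0\to k\xrightarrow{1}k\xleftarrow{1}k\leftarrow0)$. Both Ext spaces are nonzero for $M=Y$, and $\operatorname{End}(Y)=k$. Hence $\mathcal J'(Y,Y)=\mathcal J''(Y,Y)=0$, and so $1_Y\notin\mathcal J$.

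Let $Y'$ and $Y''$ be the subrepresentations of $Y$ with supports $\{3,4\}$ and $\{2,3\}$. The same formulas give $1_{Y'}\in\mathcal J'$ and $1_{Y''}\in\mathcal J''$. Therefore the epimorphism $g\colon Y'\oplus Y''\to Y$ given by the two inclusions lies in $\mathcal J$.

Suppose that $Y$ has a special $\mathcal J$-preenvelope $m$. Its conflation has class $\eta a$ with $a\in{}^\perp\mathcal J$. Since $g$ is an epimorphism and $\operatorname{Ext}^2$ vanishes for quiver representations, $\eta=g\theta$ for some $\theta$. Then $\eta a=g\theta a=0$, so $m$ is a split monomorphism. As $m\in\mathcal J$, this gives $1_Y\in\mathcal J$, a contradiction.

Thus $\mathcal J'+\mathcal J''$ is not special preenveloping. Applying $\operatorname{Hom}_k(-,k)$ gives the counterexample for special precovering ideals, over the opposite quiver. ∎
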